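\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf On the optimal size of similarity transformations
for non-Hermitian Robin problems in arbitrary dimension}
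\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Schr\"odinger operator with complex Robin boundary conditions in an interval
is known to be generically similar to a normal operator through the identity
plus a Hilbert-Schmidt correction. We ask how small such a correction can be
in dimension~$d$. In any bounded Lipschitz domain, provided that the data are
smooth near one boundary point where the Robin coefficient is not real, its
singular values cannot decay faster than $n^{-1/d}$. Hence it is never of trace
class, and for $d\ge2$ it is never Hilbert-Schmidt. For the interval we obtain
the exact asymptotics of the singular values and the best constant for the metric
operator. For the ball we construct the transformation and prove that the optimal
rate is $n^{-1/2}$ if $d=2$, $(\log n/n)^{1/3}$ if $d=3$,
and $n^{-2/(3d-3)}$ if $d\ge4$.
\bigskip\\
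{\bf Mathematics Subject Classification (2020)}:\\
Primary: 35P10, 47B10, 34L10. Secondary: 47B40, 35J25, 81Q12.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, and let $H$ be the
m-sectorial operator in $\H:=L^2(D)$ acting as
\begin{equation}\label{op}
 \psi\mapsto-\Delta\psi+V\psi
\end{equation}
on functions which satisfy
\begin{equation}\label{bc}
 \dn\psi+c\,\psi=0\quad\text{on }\partial D .
\end{equation}
Here $\mathbf n$ is the outward unit normal, $c\in L^\infty(\partial D)$ is
complex-valued, and $V$ is a bounded operator on~$\H$. We call a bounded and
boundedly invertible operator~$\Omega$ \emph{normalising} if
$\Omega H\Omega^{-1}$ is normal, and we refer to
\begin{equation}\label{metric}
 \Theta:=\Omega^*\Omega=:I+K
\end{equation}
as the corresponding \emph{metric}. Our subject is the question of how close
$\Omega$ can be to a unitary operator, as measured by singular values~$s_n$.

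For an interval, the existence of~$\Omega$ in the case of simple eigenvalues
is classical \cite[Chap.~XIX]{DS}. Motivated by quasi-Hermitian quantum mechanics,
Krej\v ci\v r\'ik, Siegl and \v Zelezn\'y \cite[Thms.~3.2 and~5.1]{KSZ} proved that
one can take $\Omega=U+L$ with $U$ unitary and $L$ Hilbert-Schmidt. In other words,
the eigenfunctions form a Bari basis. They singled out multidimensional operators
as an open problem. Their theorem underlies the selection of a metric by
minimising the Hilbert-Schmidt norm of~$K$ in~\cite{KLZ}.

Much more general perturbations have been treated since. Mityagin and
Siegl~\cite{MS19} established the Riesz and Bari properties under a local
form-subordination condition. They later removed the power-type assumptions
and allowed multiple eigenvalues in the Riesz property \cite{MS25,MS26}.
These results require gaps in the unperturbed spectrum that are large compared
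with the perturbation. For Dirac-type systems, Lunyov~\cite{L} characterised the
strictly regular boundary conditions that lead to a Bari basis.
The closest work on \eqref{op}--\eqref{bc} in higher dimensions that we know of is
due to B\"ogli, Kennedy and Lang \cite[Thm.~1.1]{BKL}. For $V=0$ and constant~$c$
they show that the root vectors form an Abel basis, and that there is no orthonormal
basis of eigenfunctions if $c\notin\R$. They obtain a Riesz basis for $d=1$.

We sharpen the theorem of~\cite{KSZ} and extend it beyond one dimension
in three ways.

First, we prove a lower bound valid in every dimension (Theorem~\ref{thm.lower}).
If $\partial D$ and~$c$ are smooth near a point where $c$ is not real, then
\emph{every} normalising~$\Omega$ and every unitary~$U$ satisfy
$s_n(\Omega-U)\ge\kappa n^{-1/d}$ with some $\kappa>0$. Thus the Hilbert-Schmidt structure
occurs only for $d=1$, and for $d\ge2$ there is no Bari basis of eigenfunctions.

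Second, for the interval we compute $\lim n\,s_n(L)$ and $\lim n\,s_n(K)$ for the
operators of~\cite{KSZ}, and show that no other metric has a smaller constant
(Theorem~\ref{thm.const}). The bare estimate $s_n(L)=O(1/n)$ can be extracted
from the eigenfunction asymptotics in~\cite{KSZ}; the point is the exact
constant and its optimality.

Third, for the ball with constant~$c$ we prove that the root vectors form a Riesz
basis and find the optimal decay of $s_n(L)$ (Theorem~\ref{thm.ball}). It is
\begin{equation}\label{rate}
 \omega_d(n):=
 \begin{cases}
  n^{-1/d} & \text{if } d=1,2,\\
  \big(\log(n+1)/n\big)^{1/3} & \text{if } d=3,\\
  n^{-2/(3d-3)} & \text{if } d\ge4 .
 \end{cases}
\end{equation}
Consequently, for non-real~$c$ outside a countable set, $L$ can be chosen in the
Schatten class of order~$p$ if, and only if, $p>\max\{d,\frac32(d-1)\}$.

Section~\ref{sec.prel} fixes the notation and lists the facts that we quote.
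Section~\ref{sec.gen} contains the universal lower bound and an abstract upper bound.
The interval and the ball are treated in Section~\ref{sec.ex}, and
Section~\ref{sec.end} records what remains open.

\section{Preliminaries}\label{sec.prel}

\subsection{Definition of the operator \texorpdfstring{$H$}{H}}

Inner products are antilinear in the first entry. The operator~$H$ is associated with
the closed sectorial form
\begin{equation}\label{form}
 \mathfrak t(\phi,\psi):=\langle\nabla\phi,\nabla\psi\rangle
 +\int_{\partial D}c\,\overline\phi\,\psi+\langle\phi,V\psi\rangle,
 \qquad \phi,\psi\in W^{1,2}(D),
\end{equation}
and has compact resolvent; see \cite[Chap.~VI]{Kato} and~\cite{BKL}.
For $D=(-a,a)$ we write $c(\pm a)=\pm c_\pm$, so that \eqref{bc} becomes
$\psi'(\pm a)+c_\pm\psi(\pm a)=0$, as in~\cite{KSZ}.

We say that $H$ has \emph{no Jordan blocks} if all its root vectors are eigenvectors.
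This is necessary for a normalising operator to exist.
If a bounded, boundedly invertible~$\Psi$ maps an orthonormal basis to
eigenvectors of~$H$, then $\Psi^{-1}$ is normalising.
Eigenvectors of a normal operator with different eigenvalues are orthogonal,
so every metric satisfies
\begin{equation}\label{orth}
 \langle\psi,\Theta\psi'\rangle=0
 \quad\text{if}\quad H\psi=\lambda\psi,\ \ H\psi'=\lambda'\psi',\ \ \lambda\ne\lambda' .
\end{equation}

\subsection{Singular values}

For any bounded~$B$ put $s_n(B):=\inf\{\|B-F\|:\operatorname{rank}F<n\}$.
We use the following facts from \cite[Chap.~II]{GK}:
\begin{equation}\label{fan}
 s_{m+n-1}(A+B)\le s_m(A)+s_n(B),\qquad s_{m+n-1}(AB)\le s_m(A)s_n(B);
\end{equation}
the sums $\sum_{n\le N}s_n$ are norms; and $\lim n\,s_n(B)$, if it exists, is unchanged
when an operator with $s_n=o(1/n)$ is added to~$B$.
If $\Omega=U+L$ with $U$ unitary, then $K=L^*\Omega+U^*L$, whence
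\begin{equation}\label{KL}
 s_{2n-1}(K)\le(1+\|\Omega\|)\,s_n(L).
\end{equation}
It therefore suffices to bound $L$ from above and $K$ from below.
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the running
indices and parameters, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Hilbert's inequality and Bessel functions}

\begin{proposition}[Montgomery and Vaughan \cite{MV}]\label{prop.MV}
Let $\mu_n$ be distinct real numbers and $0<g_n\le\inf_{m\ne n}|\mu_m-\mu_n|$.
For finitely supported sequences $x_m,y_n$ in a Hilbert space,
\begin{equation}\label{MV}
 \Big|\sum_{m\ne n}\frac{\langle x_m,y_n\rangle}{\mu_n-\mu_m}\Big|
 \le\frac{3\pi}2\Big(\sum_m\frac{\|x_m\|^2}{g_m}\Big)^{1/2}
 \Big(\sum_n\frac{\|y_n\|^2}{g_n}\Big)^{1/2}.
\end{equation}
\end{proposition}

The statement in~\cite{MV} concerns scalars $x_n=y_n$. Since the matrix
$\sqrt{g_mg_n}/(\mu_n-\mu_m)$ is skew-Hermitian, it bounds the norm of this matrix,
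and \eqref{MV} follows coordinatewise.

Let $j'_{\nu,n}$ be the positive zeros of $J_\nu'$. For $\nu>0$ they exceed~$\nu$,
exactly one zero of~$J_\nu$ lies between two consecutive ones, and
\begin{equation}\label{first}
 j'_{\nu,1}=\nu+0.8086\ldots\nu^{1/3}+O(\nu^{-1/3}),\qquad\nu\to\infty .
\end{equation}
Moreover, the $n$th positive zero of $J_0'$ is $\pi(n+\frac14)+O(1/n)$, and
\begin{equation}\label{lommel}
 \int_0^1J_\nu(kr)^2\,r\,\dd r=\tfrac12\big(1-\nu^2/k^2\big)J_\nu(k)^2
 \quad\text{if } J_\nu'(k)=0,\ k>0 .
\end{equation}
See \cite[\S\S10.21, 10.22]{DLMF}.

\section{General results}\label{sec.gen}

\subsection{A lower bound in arbitrary domains}

\begin{theorem}\label{thm.lower}
Suppose that $\partial D$ and $c$ are of class $C^\infty$ near a point
$x_0\in\partial D$ with $\Im c(x_0)\ne0$. Let $V$ be any bounded operator and let
$\Omega$ be normalising for~$H$. Then there is $\kappa>0$ such that
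\begin{equation}\label{lower}
 s_n(\Theta-I)\ge\kappa\,n^{-1/d},\qquad s_n(\Omega-U)\ge\kappa\,n^{-1/d}
\end{equation}
for all $n\ge1$ and all unitary~$U$.
\end{theorem}

For $d=1$ the smoothness assumption is void. The idea of the proof is the following.
Along the evolution generated by a normal operator, the squared norm is a convex
function of time. In contrast, the squared $L^2$-norm of a wave packet of
wavelength~$h$ makes a step of relative size~$h$ when it is reflected near~$x_0$.
A step is not convex, so $K$ has to compensate for it on about $h^{-d}$ independent packets.

The first lemma is a version of this well-known convexity for approximate solutions.
Given $t_0\in\R$ and $\delta>0$, put
\[
 \cD f:=f(t_0+2\delta)-2f(t_0)+f(t_0-2\delta)
 =\int_{t_0}^{t_0+2\delta}f'-\int_{t_0-2\delta}^{t_0}f' .
\]

\begin{lemma}\label{lem.convex}
Let $N$ be normal, $h>0$, and let $v:[t_0-2\delta,t_0+2\delta]\to\Dom(N)$ be
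continuously differentiable in~$\H$, with $Nv$ continuous. Put $r:=v'+\ii hNv$. Then
\[
 \cD\|v\|^2\ge-\int_{t_0-2\delta}^{t_0+2\delta}
 \big(2\delta\|r\|^2+2\|v\|\|r\|\big)\,\dd t .
\]
\end{lemma}

\begin{proof}
Let $B:=\Im N$ be defined by the spectral theorem and $P:=2h\langle v,Bv\rangle$. Then
$(\|v\|^2)'=P+2\Re\langle v,r\rangle$. As $B$ is symmetric and $Bv$ is continuous,
$P'=4h\Re\langle Bv,v'\rangle$. The spectral theorem gives
$\Re\langle Bv,-\ii Nv\rangle=\|Bv\|^2$, so
\[
 P'=4h^2\|Bv\|^2+4h\Re\langle Bv,r\rangle\ge-\|r\|^2 .
\]
Hence $P(t)-P(t-2\delta)\ge-\int_{t_0-2\delta}^{t_0+2\delta}\|r\|^2$ for
$t\in[t_0,t_0+2\delta]$. Integration over this interval yields the claim.
\end{proof}

The packets come from classical geometrical optics. Choose Cartesian coordinates
$x=(y,x_d)$ with $x_0=0$ in which $\partial D$ is locally a smooth graph over
$y\in\R^{d-1}$. Let
\[
 Z:=\{\zeta=(\eta,\theta)\in\R^{d-1}\times\R:\ |\eta|\le\tfrac12,\ 1\le\theta\le2\};
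\]
if $d=1$, the variables $y$ and $\eta$ are absent. Fix
$\chi\in C_0^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]^d$. We regard $\chi_\delta(t,y):=\chi(t/\delta,y/\delta)$ as a function on
$\R\times\partial D$ that vanishes off the graph.

\begin{lemma}\label{lem.wkb}
There are $C_0>0$ and $\delta_0\in(0,1]$ with the following property. For $\delta\le\delta_0$,
$h\in(0,1]$ and $\zeta\in Z$ there is
$u_\zeta\in C^\infty([-3\delta,3\delta]\times\overline D)$, vanishing for
$|x|\ge C_0\delta$, such that
\begin{align}
 &u_\zeta=\chi_\delta\,e^{\ii(y\cdot\eta-\theta t)/h},\qquad
 \dn u_\zeta+c\,u_\zeta=0 &&\text{on }\partial D,\label{wkb1}\\
 &|u_\zeta|\le C_0+C_\delta h,\qquad
 |\partial_tu_\zeta-\ii h\Delta u_\zeta|\le C_\delta h^2 &&\text{in }D,\label{wkb2}
\end{align}
where $C_\delta$ is independent of $h$ and~$\zeta$.
\end{lemma}

\begin{proof}
The tangential gradient of $y\cdot\eta$ on $\partial D$ has length at most~$\frac12$.
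Thus $\rho:=(\theta-|\nabla_{\partial D}(y\cdot\eta)|^2)^{1/2}\ge\sqrt3/2$, and the problems
\[
 |\nabla\varphi_\pm|^2=\theta,\qquad
 \varphi_\pm=y\cdot\eta,\quad\dn\varphi_\pm=\pm\rho\quad\text{on }\partial D
\]
are non-characteristic, uniformly in $\zeta\in Z$. By the method of characteristics
\cite[\S3.2]{Evans} and compactness of~$Z$, they have smooth real solutions on a fixed
neighbourhood of the origin, with all derivatives bounded uniformly in~$\zeta$.
This neighbourhood is simply covered by short rays
$\sigma\mapsto p+2\sigma\nabla\varphi_\pm(p)$, $p\in\partial D$.
With $\mathcal T_\pm:=\partial_t+2\nabla\varphi_\pm\cdot\nabla+\Delta\varphi_\pm$ we have
\begin{equation}\label{conj}
 (\partial_t-\ii h\Delta)\big(b\,e^{\ii(\varphi_\pm-\theta t)/h}\big)
 =(\mathcal T_\pm b-\ii h\Delta b)\,e^{\ii(\varphi_\pm-\theta t)/h}.
\end{equation}
Along the lines $\sigma\mapsto(t+\sigma,p+2\sigma\nabla\varphi_\pm(p))$, the operator
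$\mathcal T_\pm$ acts as $\dd/\dd\sigma+\Delta\varphi_\pm$. We can therefore solve successively
\begin{align*}
 \mathcal T_\pm b_0^\pm&=0, & b_0^\pm|_{\partial D}&=\tfrac12\chi_\delta,\\
 \mathcal T_\pm b_1^\pm&=\ii\Delta b_0^\pm, &
 b_1^\pm|_{\partial D}&=\pm\frac{\ii}{2\rho}\big(\dn(b_0^++b_0^-)+c\chi_\delta\big).
\end{align*}
The solutions are supported on the lines issuing from the support of~$\chi_\delta$.
For $|t|\le3\delta$ only $|\sigma|\le4\delta$ is involved, so they vanish for
$|x|\ge C_0\delta$ and extend smoothly by zero when $\delta_0$ is small.
Also $|b_0^\pm|\le C_0/2$, with $C_0$ independent of~$\delta$.
Let $b_2$ be a smooth extension of the boundary function
$\frac{\ii}{2\rho}\dn(b_1^++b_1^-)$, vanishing for $|x|\ge C_0\delta$, with derivatives
bounded uniformly in~$\zeta$. Put
\[
 u_\zeta:=\sum_\pm\big(b_0^\pm+hb_1^\pm\pm h^2b_2\big)\,e^{\ii(\varphi_\pm-\theta t)/h}.
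\]
Then \eqref{wkb2} follows from \eqref{conj}. On $\partial D$ the two phases agree and
the amplitudes add up to~$\chi_\delta$. There, $\dn u_\zeta+cu_\zeta$ equals the
common exponential times
\[
 \frac{\ii\rho}h(b_0^+-b_0^-)
 +\big[\ii\rho(b_1^+-b_1^-)+\dn(b_0^++b_0^-)+c\chi_\delta\big]
 +h\big[2\ii\rho b_2+\dn(b_1^++b_1^-)\big],
\]
and each of the three terms vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Let $\beta:=\frac12|\Im c(0)|$. Decreasing~$\delta_0$, we may assume that $\Im c$ has
a fixed sign and $|\Im c|\ge\beta$ on the support of~$\chi_\delta$.
Take $t_0:=\delta$ if this sign is positive and $t_0:=-\delta$ otherwise.
Time integrals below are over $[t_0-2\delta,t_0+2\delta]\subset[-3\delta,3\delta]$,
and the constants $C_1,C_2$ do not depend on $\delta$ or~$h$.

Let $Z_h:=Z\cap(2\pi h/\delta)\Z^d$. To $z\in\C^{Z_h}$ we assign
\[
 u:=\sum_{\zeta\in Z_h}z_\zeta u_\zeta,\qquad r:=\partial_tu-\ii h\Delta u .
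\]
By \eqref{wkb1}, $u(t)\in\Dom(H)$ for every~$t$. The exponentials in \eqref{wkb1} are
orthogonal on the cube $[-\delta/2,\delta/2]^d$, where $\chi_\delta=1$, so
\begin{equation}\label{trace}
 \int\!\!\int_{\partial D}|u|^2\ge\delta^d|z|^2 .
\end{equation}
Consider the non-negative quadratic form
\[
 Q[z]:=\delta^{-d}\sum_{k=-1}^1\|u(t_0+2k\delta)\|^2
 +\delta^{-d-1}\int\|u\|^2+h^{-3}\int\|r\|^2 .
\]
By Lemma~\ref{lem.wkb}, its diagonal entries are at most~$C_1$ once $h$ is small,
depending on~$\delta$. Its trace is then at most $C_1|Z_h|$. Hence $Q[z]\le2C_1|z|^2$ on a
subspace $\mathcal F$ of dimension at least $|Z_h|/2$.

Let $z\in\mathcal F$ be a unit vector. Then $\int\|u\|^2\le2C_1\delta^{d+1}$,
$\int\|r\|^2\le2C_1h^3$ and $\int\|u\|\|r\|\le2C_1h^{3/2}$. Green's formula and
\eqref{wkb1} give
\[
 \frac{\dd}{\dd t}\|u\|^2=2h\int_{\partial D}\Im c\,|u|^2+2\Re\langle u,r\rangle .
\]
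The boundary term vanishes for $|t|\ge\delta$. By \eqref{trace} and the choice of~$t_0$,
\begin{equation}\label{step}
 \cD\|u\|^2\le-2\beta h\delta^d+4C_1h^{3/2}.
\end{equation}
On the other hand, $v:=\Omega u$ satisfies $v'+\ii hNv=\Omega(r+\ii hVu)$, where
$N:=\Omega H\Omega^{-1}$. Lemma~\ref{lem.convex} yields
\begin{equation}\label{conv}
 \cD\|\Omega u\|^2\ge-C_2\big(h\delta^{d+1}+h^{3/2}\big).
\end{equation}
Now fix $\delta$ with $C_2\delta\le\beta/2$. Subtracting \eqref{step} from \eqref{conv},
we obtain for all small~$h$
\begin{equation}\label{DK}
 \cD\langle u,Ku\rangle\ge\beta h\delta^d .
\end{equation}

Let $n\le|Z_h|/6$ and let $F$ have rank less than~$n$. Since $\dim\mathcal F\ge3n$,
there is a unit vector $z\in\mathcal F$ with $Fu(t_0+2k\delta)=0$ for $k=-1,0,1$.
For this~$z$, the left-hand side of \eqref{DK} is at most $4C_1\delta^d\|K-F\|$.
Thus $s_n(K)\ge\beta h/(4C_1)$. As $|Z_h|\asymp h^{-d}$, for large~$n$ we may take
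$h\asymp n^{-1/d}$. This proves the first bound in \eqref{lower} for large~$n$, and
for all~$n$ by monotonicity. The second follows from \eqref{KL}.
\end{proof}

Recall that a Bari basis is a basis $\{\psi_n\}$ with $\sum\|\psi_n-e_n\|^2<\infty$ for
some orthonormal basis $\{e_n\}$. It is a Riesz basis \cite[\S VI.2]{GK}.

\begin{corollary}\label{cor.bari}
Let $d\ge2$ and let $D$, $c$, $V$ be as in Theorem~\ref{thm.lower}. Then there is no Bari basis
consisting of eigenfunctions and finitely many generalised eigenfunctions of~$H$.
\end{corollary}

\begin{proof}
Let $\{\psi_n\}$ be such a basis. Define a finite-rank operator $V'$ by $V'\psi_n:=0$ if
$\psi_n$ is an eigenfunction and $V'\psi_n:=-H\psi_n$ otherwise. The map
$\Omega:\psi_n\mapsto e_n$ is normalising for $H+V'$, and $\Omega-I$ is Hilbert-Schmidt.
This contradicts \eqref{lower} for $H+V'$, because $\sum n^{-2/d}=\infty$.
\end{proof}

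\subsection{An abstract upper bound}

Let $T=\bigoplus_\alpha T_\alpha$ be an m-sectorial operator with compact resolvent in an
orthogonal sum $\H=\bigoplus_\alpha\H_\alpha$. We assume that $T_\alpha$ is associated
with a closed sectorial form
\[
 \mathfrak a_\alpha(\phi,\psi)+\langle G_\alpha\phi,W_\alpha G_\alpha\psi\rangle,
 \qquad\phi,\psi\in\Dom(\mathfrak a_\alpha).
\]
Here $\mathfrak a_\alpha$ is the form of a self-adjoint operator with an orthonormal basis
of eigenvectors $e_{\alpha,n}$ and eigenvalues
$\mu_{\alpha,1}<\mu_{\alpha,2}<\dots\to\infty$. The map $G_\alpha$ is bounded from the
form domain to an auxiliary Hilbert space, on which $W_\alpha$ acts, and
$\|W_\alpha\|\le w$ for all~$\alpha$. For $j=(\alpha,n)$ put
\begin{equation}\label{params}
\begin{aligned}
 g_j&:=\min_{m\ne n}|\mu_{\alpha,m}-\mu_j|, & \tau_j&:=\|G_\alpha e_j\|,\\
 \eps_j&:=\frac{\tau_j^2}{g_j}, &
 \sigma_j&:=\eps_j+\sum_{m\ne n}\frac{\tau_{\alpha,m}^2}{|\mu_{\alpha,m}-\mu_j|}.
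\end{aligned}
\end{equation}
Let $E$ be the diagonal operator $Ee_j:=\eps_je_j$.

For a single summand, the hypothesis of the next theorem is that of Mityagin and
Siegl \cite{MS25,MS26}, and the Riesz basis property is due to them. The use of a discrete
Hilbert transform in such problems goes back to Adduci and Mityagin~\cite{AM}.
What we add is the factorisation \eqref{factor}, uniformly in~$\alpha$.
The spectra of different summands may interlace arbitrarily.

\begin{theorem}\label{thm.upper}
Suppose that all $\sigma_j$ are finite and that, for each $\epsilon>0$, only finitely many
exceed~$\epsilon$. Then there are a finite set of indices~$\Lambda_0$ and a bounded, boundedly
invertible~$\Psi$ such that the $\psi_j:=\Psi e_j$ are root vectors of~$T$ and
\begin{equation}\label{factor}
 \Psi=I+E^{1/2}XE^{1/2}+F,
\end{equation}
where $X$ is bounded and $Fe_j=0$ for $j\notin\Lambda_0$.
For $j=(\alpha,n)\notin\Lambda_0$ we have $\psi_j\in\H_\alpha$ and
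\begin{equation}\label{extra}
 T\psi_j=\lambda_j\psi_j,\qquad|\lambda_j-\mu_j|\le2w\tau_j^2\le g_j/4,\qquad
 \|G_\alpha\psi_j\|\ge\tau_j/2 .
\end{equation}
In particular, $s_{2n+|\Lambda_0|}(\Psi^{\pm1}-I)\lesssim s_n(E)$.
\end{theorem}

\begin{proof}
Let $\sigma_*:=\sup_j\sigma_j$, and let the finite set $\Lambda_0$ contain all $j$ with
$w\sigma_j>1/8$. It will be enlarged once more below. We first work in one summand and omit~$\alpha$.

\emph{Eigenvectors.} We use the standard Schur complement reduction.
Let $n\notin\Lambda_0$. In the disc $|z-\mu_n|\le g_n/2$ we have
$|\mu_m-z|\ge|\mu_m-\mu_n|/2$ for $m\ne n$. Hence
\[
 R_n(z):=\sum_{m\ne n}\frac{Ge_m\langle Ge_m,\cdot\rangle}{\mu_m-z},\qquad
 \xi_n(z):=\big(I+WR_n(z)\big)^{-1}WGe_n
\]
are continuous there, with $\|R_n(z)\|\le2\sigma_n$ and $\|\xi_n(z)\|\le2w\tau_n$.
The map $z\mapsto\mu_n+\langle Ge_n,\xi_n(z)\rangle$ sends the disc into the concentric one of
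radius $2w\tau_n^2\le g_n/4$, so it has a fixed point~$\lambda_n$.
Write $\xi_n:=\xi_n(\lambda_n)$ and put
\begin{equation}\label{psi}
 \psi_n:=e_n+\sum_{m\ne n}\frac{\langle Ge_m,\xi_n\rangle}{\lambda_n-\mu_m}\,e_m .
\end{equation}
The series converges in the form norm because $\sigma_n<\infty$. We have
$G\psi_n=Ge_n-R_n(\lambda_n)\xi_n$. Therefore $\|G\psi_n\|\ge\tau_n/2$ and $WG\psi_n=\xi_n$.
It follows that
\[
 \mathfrak a(e_m,\psi_n)+\langle Ge_m,WG\psi_n\rangle=\lambda_n\langle e_m,\psi_n\rangle
\]
for every~$m$, including $m=n$. The $e_m$ span a form core, so \eqref{extra} is proved.

Since $R_n(\overline z)=R_n(z)^*$, the number $\overline{\lambda_n}$ is a fixed point of the analogous
map built from~$W^*$. We thus also get eigenvectors $\phi_n$ of $T^*$, of the form \eqref{psi},
with eigenvalues~$\overline{\lambda_n}$.

\emph{Factorisation.} Define $Me_n:=\psi_n-e_n$ for $n\notin\Lambda_0$ and $Me_n:=0$
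otherwise. For $m\ne n$,
\[
 \sqrt{g_mg_n}\,\Big|\frac1{\lambda_n-\mu_m}-\frac1{\mu_n-\mu_m}\Big|
 \le\frac{4w\tau_n^2\sqrt{g_mg_n}}{(\mu_m-\mu_n)^2}=:S_{mn}.
\]
The intervals $|x-\mu_m|<g_m/2$ are disjoint, so convexity of $x^{-2}$ gives
$\sum_{m\ne n}g_m(\mu_m-\mu_n)^{-2}\le4/g_n$. Using also $g_n\le|\mu_m-\mu_n|$, we find
\[
 \sum_{m\ne n}S_{mn}\sqrt{g_m}\le16w\eps_n\sqrt{g_n},\qquad
 \sum_{n\ne m}S_{mn}\sqrt{g_n}\le4w\sigma_m\sqrt{g_m}.
\]
By the Schur test, the matrix $(S_{mn})$ has norm at most $8w\sigma_*$. We combine this with
\eqref{MV}, applied to the vectors $x_mGe_m$ and $y_n\xi_n$. For finite sums
$x=\sum x_me_m$ and $y=\sum y_ne_n$ the result is
\begin{equation}\label{bilinear}
 |\langle x,My\rangle|\le C_*\|E^{1/2}x\|\,\|E^{1/2}y\|,\qquad
 C_*:=2w\big(\tfrac{3\pi}2+8w\sigma_*\big).
\end{equation}
The constant is independent of~$\alpha$, so \eqref{bilinear} holds on all of~$\H$.
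This means that $M=E^{1/2}XE^{1/2}$ with $\|X\|\le C_*$. The same is true of the operator $M'$
defined by the~$\phi_j$. We now enlarge $\Lambda_0$ so that $C_*(\sigma_*\eps_j)^{1/2}\le1/4$ for
$j\notin\Lambda_0$. Then $\|M\|,\|M'\|\le1/4$.

\emph{The remaining vectors.} Let $\H_1$ be the closed span of $\{\psi_j\}_{j\notin\Lambda_0}$
and $\H_0$ the orthogonal complement of $\{\phi_j\}_{j\notin\Lambda_0}$. As $I+M$ and $I+M'$
are invertible, $\operatorname{codim}\H_1=\dim\H_0=|\Lambda_0|$.
For distinct $i,j\notin\Lambda_0$ we have $\langle\phi_i,\psi_j\rangle=0$, because either
the summands or the eigenvalues differ. Moreover,
$|\langle\phi_j,\psi_j\rangle-1|=|\langle M'e_j,Me_j\rangle|\le1/16$.
Hence $\H_0\cap\H_1=\{0\}$, and $\H$ is the direct sum of these subspaces.

The finite-dimensional space $\H_0$ is invariant under the resolvent of~$T$, so it has
a basis $\{\psi_j\}_{j\in\Lambda_0}$ of root vectors. The resulting operator
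$\Psi:e_j\mapsto\psi_j$ is invertible and has the form \eqref{factor}. The last claim follows from
\eqref{fan} and $\Psi^{-1}-I=-\Psi^{-1}(\Psi-I)$.
\end{proof}

\section{Sharp results in separable cases}\label{sec.ex}

\subsection{The interval}

Let $D=(-a,a)$ and $k_n:=n\pi/(2a)$. The Neumann eigenfunctions are
$\chi_0:=(2a)^{-1/2}$ and $\chi_n(x):=a^{-1/2}\cos k_n(x+a)$, $n\ge1$.

\begin{theorem}\label{thm.interval}
Let $c_\pm\in\C$, let $V$ be a bounded operator, and suppose that $H$ has no Jordan blocks.
Then there is a normalising $\Omega=I+L$ with $s_n(L)\lesssim1/n$.
If $c_+$ or $c_-$ is not real, then $s_n(\Omega-U)\gtrsim1/n$ for every normalising~$\Omega$
and every unitary~$U$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.upper} with a single summand, the Neumann form~$\mathfrak a$,
$G\psi:=(\psi(a),\psi(-a),\psi)\in\C^2\oplus\H$ and $W:=c_+\oplus(-c_-)\oplus V$.
The $\tau_n$ are bounded and $\mu_n=k_n^2$, so $\eps_n=O(1/n)$ and $\sigma_n=O(\log n/n)$.
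Take $\Omega:=\Psi^{-1}$. The second claim is Theorem~\ref{thm.lower}.
\end{proof}

Now let $V\in L^\infty(-a,a)$ be a complex potential and suppose that the eigenvalues of~$H$ are
simple. We number them as in the last proof, so that $\lambda_n=k_n^2+O(1)$, and from now on
normalise the eigenfunctions by $\psi_n(-a)=a^{-1/2}$. For $V=0$,
\[
 \Omega_0:=\sum_{n=0}^\infty\chi_n\langle\overline{\psi_n},\cdot\rangle,\qquad
 \Theta_0:=\Omega_0^*\Omega_0
\]
are the operators studied in \cite[Sec.~3]{KSZ}.
Let $\gamma$ be the Lipschitz function determined by
\begin{equation}\label{gamma}
 2\gamma'+V=\text{const},\qquad\gamma(\pm a)=c_\pm,
\end{equation}
and let $(\cI f)(x):=\int_{-a}^xf$.

\begin{theorem}\label{thm.const}
The operator $\Omega_0$ is normalising, and $\Omega_0=I+\gamma\cI+R$ with $s_n(R)=o(1/n)$. Moreover,
\begin{equation}\label{limits}
 \lim_{n\to\infty}n\,s_n(\Omega_0-I)=\frac1\pi\int_{-a}^a|\gamma|,\qquad
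 \lim_{n\to\infty}n\,s_n(\Theta_0-I)=\frac2\pi\int_{-a}^a|\Im\gamma|=:\kappa_* .
\end{equation}
The second constant cannot be lowered: every metric $\Theta$ satisfies
\begin{equation}\label{best}
 \liminf_{N\to\infty}\frac1{\log N}\sum_{n=1}^Ns_n(\Theta-I)\ge\kappa_* .
\end{equation}
In particular, a metric with $\Theta-I$ of trace class exists only if $H$ is already normal.
\end{theorem}

\begin{proof}
Put $l_n:=\sqrt{\lambda_n}=k_n+O(1/n)$ and $f_n:=\sqrt a\,\psi_n$. For large~$n$,
\[
 f_n(x)=\cos l_n(x+a)-\frac{c_-}{l_n}\sin l_n(x+a)
 +\frac1{l_n}\int_{-a}^x\sin l_n(x-y)\,V(y)f_n(y)\,\dd y .
\]
Thus $f_n=\cos k_n(x+a)+O(1/n)$. Insert this into the equation and its derivative.
The Riemann-Lebesgue lemma gives, uniformly in~$x$,
\begin{align*}
 f_n(x)&=\cos k_n(x+a)-\frac{\gamma_n(x)}{k_n}\sin k_n(x+a)+o(1/n),\\
 f_n'(a)&=-(-1)^n\gamma_n(a)+o(1),
\end{align*}
where $\gamma_n(x):=c_--\frac12\int_{-a}^xV+k_n(l_n-k_n)(x+a)$.
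The boundary condition at~$a$ forces $\gamma_n(a)\to c_+$, so $\gamma_n\to\gamma$ uniformly. Hence
\begin{equation}\label{columns}
 \|\psi_n-(I-\gamma\cI)\chi_n\|=o(1/n).
\end{equation}
In particular, the $\psi_n$ differ from the Riesz basis of Theorem~\ref{thm.upper} by factors tending
to one, so $\Psi:\chi_n\mapsto\psi_n$ is bounded and boundedly invertible.
Write $\overline B$ for the operator $f\mapsto\overline{B\overline f}$. Then
$\Omega_0=\overline\Psi{}^*$ is invertible. Since $\overline{\psi_n}$ are the eigenfunctions of~$H^*$,
it maps each $\psi_n$ to a multiple of~$\chi_n$, and so it is normalising.

We write $A\equiv B$ if $s_n(A-B)=o(1/n)$. If $\|B\chi_n\|=o(1/n)$, then $B\equiv0$; indeed,
\eqref{fan} gives
\[
 s_{2n}(B)\le n^{-1/2}\Big(\sum_{m\ge n}\|B\chi_m\|^2\Big)^{1/2}.
\]
So \eqref{columns} says that $\Psi\equiv I-\gamma\cI$. We have $s_n(\cI)=O(1/n)$, the operator
$\cI+\cI^*$ has rank one, and $\gamma\cI-\cI\gamma=\cI\gamma'\cI\equiv0$. Therefore
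\begin{equation}\label{equiv}
 \Omega_0\equiv I+\gamma\cI,\qquad\Theta_0\equiv I+2\ii(\Im\gamma)\cI,\qquad
 \Psi^*\Psi\equiv I-2\ii(\Im\gamma)\cI .
\end{equation}
For continuous~$b$, the numbers $s_n(b\cI)^{-2}$ are the eigenvalues of the string
$-f''=\lambda|b|^2f$, $f(-a)=f'(a)=0$. Weyl's law, obtained by Dirichlet-Neumann bracketing, reads
$n\,s_n(b\cI)\to\pi^{-1}\int|b|$. This proves \eqref{limits}.

Let $\Theta=I+K$ be any metric. We may assume that $K$ is compact, since otherwise \eqref{best} is
trivial. Then $\Psi^*K\Psi\equiv K$ by \eqref{fan}. By \eqref{orth}, $B:=\Psi^*\Theta\Psi$ is diagonal
with positive entries in the real basis~$\{\chi_n\}$, so $\overline B=B$. From
$K\equiv B-\Psi^*\Psi$ and \eqref{equiv} we get
\[
 K-\overline K\equiv4\ii(\Im\gamma)\cI .
\]
Thus $n\,s_n(K-\overline K)\to2\kappa_*$. As
$\sum_{n\le N}s_n(K-\overline K)\le2\sum_{n\le N}s_n(K)$, we obtain \eqref{best}.
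Finally, $\kappa_*=0$ means that $c_\pm$ are real and $\Im V$ is constant, in which case $H$ is normal.
\end{proof}

\begin{remark}
For $V=0$ and $c_\pm=\ii\alpha$, $\alpha\in\R$, we have $\gamma=\ii\alpha$ and $\kappa_*=4a|\alpha|/\pi$.
This agrees with the explicit metrics of \cite[Sec.~4]{KSZ}, whose kernels jump by $2\ii\alpha$
across the diagonal.
\end{remark}

\subsection{The ball}

\begin{theorem}\label{thm.ball}
Let $D$ be the unit ball in $\R^d$, $d\ge2$, let $V=0$, and let $c\in\C$ be constant.
Let $\omega_d$ be given by \eqref{rate}.
\begin{enumerate}
\item[\emph{(i)}] There is a Riesz basis of $\H$ consisting of eigenfunctions and at most finitely
many generalised eigenfunctions of~$H$. For $c$ outside a countable set, $H$ has no Jordan blocks.
\item[\emph{(ii)}] If $H$ has no Jordan blocks, there is a normalising $\Omega=I+L$ with
$s_n(L)\lesssim\omega_d(n)$ and $s_n(\Theta-I)\lesssim\omega_d(n)$.
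\item[\emph{(iii)}] If $c\notin\R$, then $s_n(\Theta-I)\gtrsim\omega_d(n)$ and
$s_n(\Omega-U)\gtrsim\omega_d(n)$ for every normalising~$\Omega$ and every unitary~$U$.
\end{enumerate}
\end{theorem}

Let $\{Y_\alpha\}$ be a real orthonormal basis of spherical harmonics. Denote the degree of $Y_\alpha$
by~$\ell$ and put $\nu:=\ell+d/2-1$. The subspaces
\[
 \H_\alpha:=\big\{r^{1-d/2}f(r)Y_\alpha:\ f\in L^2((0,1),r\,\dd r)\big\}
\]
reduce~$H$. Let $\mathfrak a_\alpha$ be the restriction to $\H_\alpha$ of the form \eqref{form} with the real
coefficient $c_0:=d/2-1$, for which the boundary condition reads $f'(1)=0$. Then $H$ has the
structure required in Theorem~\ref{thm.upper}, with $G_\alpha\psi:=f(1)$ and $W_\alpha:=c-c_0$.
For $\nu>0$ the unperturbed radial eigenfunctions are $J_\nu(j'_{\nu,n}r)$, and \eqref{lommel} gives
\begin{equation}\label{tau}
 \mu_{\alpha,n}=(j'_{\nu,n})^2,\qquad\tau_{\alpha,n}^2=\frac{2\mu_{\alpha,n}}{\mu_{\alpha,n}-\nu^2}.
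\end{equation}
The case $\nu=0$ occurs only for $d=2$, $\ell=0$. There the eigenvalue $0$ has to be added,
and $\tau_{\alpha,n}^2=2$ for all~$n$. For $j=(\alpha,n)$ we put
\[
 j^+:=(\alpha,n+1),\qquad p_j:=\max\big\{n,\ (\ell+1)^{2/3}n^{1/3}\big\}.
\]

\begin{lemma}\label{lem.bessel}
With constants depending only on~$d$,
\[
 \eps_j\asymp\frac1{p_j},\qquad\sigma_j\lesssim\frac{\log(1+p_j)}{p_j},\qquad
 \mu_{j^+}-\mu_j\asymp g_j,\qquad\tau_{j^+}\asymp\tau_j .
\]
\end{lemma}

\begin{proof}
For $\nu=0$ we have $|\mu_m-\mu_n|\asymp|m^2-n^2|$ and $p_j=n$, and the claims follow as for the interval.
Let $\nu\ge\frac12$, omit~$\alpha$, and put $q_n:=(\mu_n-\nu^2)^{1/2}$. As $\nu$ runs through a discrete set,
\eqref{first} gives $q_1\asymp\nu^{2/3}$.

The function $y(t):=J_\nu(e^t)$ solves $y''+(e^{2t}-\nu^2)y=0$. On the interval between
$\frac12\log\mu_n$ and $\frac12\log\mu_{n+1}$ it satisfies Neumann conditions and has exactly one zero.
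So $0$ is the second Neumann eigenvalue of $-\dd^2/\dd t^2-(e^{2t}-\nu^2)$ on this interval, where
$q_n^2\le e^{2t}-\nu^2\le q_{n+1}^2$. Comparison with constant potentials yields
\begin{equation}\label{sturm}
 \frac{2\pi}{q_{n+1}}\le\log\frac{\mu_{n+1}}{\mu_n}\le\frac{2\pi}{q_n}.
\end{equation}
Since $q_n\gtrsim\nu^{2/3}\gtrsim1$, the upper bound gives $\mu_{n+1}\asymp\mu_n$ and
\[
 q_{n+1}^2-q_n^2=\mu_{n+1}-\mu_n\lesssim\mu_n/q_n=q_n+\nu^2/q_n\lesssim q_n^2 .
\]
Hence $q_{n+1}\asymp q_n$, and \eqref{sturm} and \eqref{tau} imply
\[
 g_n\asymp\mu_{n+1}-\mu_n\asymp\frac{\mu_n}{q_n},\qquad\eps_n\asymp\frac1{q_n},\qquad
 q_{n+1}-q_n\asymp1+\frac{\nu^2}{q_n^2}\asymp\tau_n^2\asymp\tau_{n+1}^2 .
\]
The function $\Phi(q):=\int_0^qx^2(x^2+\nu^2)^{-1}\dd x\asymp q^3/(q^2+\nu^2)$ therefore satisfies
$\Phi(q_1)\asymp1$ and $\Phi(q_{n+1})-\Phi(q_n)\asymp1$. Thus $q_n^3\asymp n(q_n^2+\nu^2)$, that is,
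$q_n\asymp p_j$.

It remains to bound $\sigma_n$. The term $m=n-1$ in \eqref{params} is $O(1/q_n)$.
Consecutive differences $q_{m+1}-q_m$ are comparable, so for $m\notin\{n-1,n\}$
\[
 \frac{\tau_m^2}{|\mu_m-\mu_n|}\asymp\frac{q_{m+1}-q_m}{|q_m^2-q_n^2|}
 \lesssim\int_{q_m}^{q_{m+1}}\frac{\dd x}{|x^2-q_n^2|}.
\]
These intervals do not overlap, and their distance from $q_n$ is bounded below by a positive constant.
The sum of the integrals is thus $O(\log(2+q_n)/q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ball}]
The number of $\alpha$ with $\ell+1\le x$ is comparable to $x^{d-1}$ for $x\ge1$. The inequality
$p_j\le t$ means that $n\le t$ and $\ell+1\le t^{3/2}n^{-1/2}$. Hence, for $t\ge2$,
\begin{equation}\label{count}
 \mathcal N(t):=\#\{j:p_j\le t\}\asymp t^{\frac32(d-1)}\sum_{n\le t}n^{-\frac{d-1}2}\asymp
 \begin{cases}
  t^2 & \text{if } d=2,\\ t^3\log t & \text{if } d=3,\\ t^{\frac32(d-1)} & \text{if } d\ge4 .
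 \end{cases}
\end{equation}
By Lemma~\ref{lem.bessel}, Theorem~\ref{thm.upper} applies and $s_n(E)\asymp\omega_d(n)$.
This gives the Riesz basis in~(i). It also gives~(ii) with $\Omega:=\Psi^{-1}$, in view of \eqref{KL}.

An eigenfunction $\psi\in\H_\alpha$ with eigenvalue $\lambda$ has radial part proportional to
$f_\lambda(r):=\lambda^{-\nu/2}J_\nu(\sqrt\lambda\,r)$, which is entire in~$\lambda$.
If $\psi$ starts a Jordan chain, it is orthogonal to the eigenfunction $\overline\psi$ of~$H^*$,
so $\int_0^1f_\lambda^2\,r\,\dd r=0$. This integral is an entire function of~$\lambda$, positive on~$\R$,
and so has countably many zeros. Each of them is an eigenvalue in $\H_\alpha$ for at most one~$c$.
This completes~(i).

To prove (iii), let $\Theta=I+K$ be any metric, and let $\psi_j$, $\lambda_j$, $\Psi$ be as in
Theorem~\ref{thm.upper}. For $j,j^+\notin\Lambda_0$, formula \eqref{form} gives
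\[
 (\lambda_{j^+}-\overline{\lambda_j})\langle\psi_j,\psi_{j^+}\rangle
 =2\ii\,\Im c\;\overline{G_\alpha\psi_j}\,G_\alpha\psi_{j^+}.
\]
By \eqref{extra} and Lemma~\ref{lem.bessel},
\begin{equation}\label{angle}
 |\langle\psi_j,\psi_{j^+}\rangle|\gtrsim\tau_j^2/g_j\asymp1/p_j .
\end{equation}
By \eqref{count}, we can fix $R$ such that $S_t:=\{j:t<p_j\le Rt\}$ has at least $\mathcal N(t)$ elements
for all large~$t$. For large~$t$ and $j\in S_t$, neither $j$ nor $j^+$ belongs to~$\Lambda_0$,
and $\lambda_j\ne\lambda_{j^+}$.

Eigenvalues from different summands may coincide. To deal with this, colour the distinct eigenvalues
red or blue independently with probability~$\frac12$. For each $j\in S_t$, the probability that
$\lambda_j$ is red and $\lambda_{j^+}$ is blue is~$\frac14$. So for some colouring the set $S\subset S_t$
of such~$j$ has at least $\mathcal N(t)/4$ elements.

Consider the matrix $B_{ij}:=\langle\psi_i,K\psi_{j^+}\rangle$, $i,j\in S$.
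As $\lambda_i\ne\lambda_{j^+}$, relations \eqref{orth} and \eqref{factor} give
\[
 B_{ij}=-\langle\psi_i,\psi_{j^+}\rangle
 =-\big\langle e_i,E^{1/2}(X+X^*+X^*EX)E^{1/2}e_{j^+}\big\rangle .
\]
Since $\eps_i,\eps_{j^+}\lesssim1/t$, we have $\|B\|\le C/t$. By \eqref{angle}, $|B_{jj}|\ge\kappa/t$.
Here $C,\kappa>0$ are independent of~$t$. If exactly $k$ singular values of~$B$ exceed $\kappa/(2t)$,
then estimating the Hilbert-Schmidt norm from both sides gives
\[
 |S|\,\kappa^2\le kC^2+|S|\,\kappa^2/4 .
\]
So $k\gtrsim\mathcal N(t)$. As $B$ is a submatrix of $\Psi^*K\Psi$, we get
$\|\Psi\|^2s_k(K)\ge s_k(B)>\kappa/(2t)$. By \eqref{count} and monotonicity,
$s_n(K)\gtrsim\omega_d(n)$ for all~$n$. The bound for $\Omega-U$ follows from \eqref{KL}.
\end{proof}

\begin{remark}[The cube]\label{rem.cube}
No decay of $s_n(K)$ can be expected in general domains. Let $D=(-a,a)^d$, $d\ge2$, $V=0$, and let
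$c\notin\R$ be a constant for which the one-dimensional operator has no Jordan blocks. A tensor power of the
operator from Theorem~\ref{thm.interval} is normalising for~$H$. By the same theorem, the one-dimensional
operator is not normal, so it has eigenfunctions $\psi,\psi'$ with different eigenvalues and
$\langle\psi,\psi'\rangle\ne0$. Let $f_n$ be a weakly null sequence of normalised eigenfunctions on the
$(d-1)$-dimensional cube. By \eqref{orth}, every metric satisfies
$\langle\psi\otimes f_n,K(\psi'\otimes f_n)\rangle=-\langle\psi,\psi'\rangle$ for all~$n$.
Hence $K$ is never compact.
\end{remark}

\section{Conclusions}\label{sec.end}

For non-real Robin coefficients, the Hilbert-Schmidt structure found in~\cite{KSZ} belongs to one
dimension only, and there the optimal class is the weak trace class. The universal bound $n^{-1/d}$
is attained by the interval and by the disc. In balls of dimension $d\ge4$ the sum in \eqref{count} is
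dominated by small~$n$, that is, by the whispering gallery modes, and these slow the decay down.
The logarithm for $d=3$ marks the transition.

Several questions are not settled here. Theorem~\ref{thm.lower} restricts every normalising operator,
but it does not say whether one exists in a given domain. Corollary~\ref{cor.bari} does not cover bases with
infinitely many generalised eigenfunctions. We also do not know whether the smoothness near~$x_0$ can be
dropped, or whether the rate $n^{-1/d}$ is attained in any domain of dimension $d\ge3$.

\end{document}
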